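\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,mathrsfs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathscr{X}}
\newcommand{\HK}{\mathscr{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}(b,c)}
\newcommand{\Ne}{\mathscr{N}}
\newcommand{\De}{\mathscr{D}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\rS}{r_{\mathrm S}}
\newcommand{\rM}{r_{\mathrm M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Minimax Bag Size in Distribution Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
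In two-stage sampled distribution regression, the learner receives $l$ labelled probability measures and sees each of them through a bag of $N$ samples. Ridge regression on mean embeddings is known to keep the one-stage minimax rate $l^{-bc/(bc+1)}$ if $N$ is large enough \citep{szabo16,bachoc25}. We determine how large $N$ has to be. Suppose that the kernel on the embeddings has a feature map of H\"older smoothness $h>0$, and that the mean label is a function of the embedding. We give a closed-form estimator with excess risk of order $l^{-bc/(bc+1)}+(lN)^{-c/(c+1)}+N^{-h}$, and prove that under these assumptions no estimator can improve any of the three terms. For the set, Gaussian, Cauchy and inverse multiquadric kernels, the resulting critical bag size is $l^{(b-1)/(bc+1)}$. We also find the exact worst-case rate of the usual ridge estimator. For these four kernels, the square root of the bag size required by \citet{szabo16} is enough for it, but this is still more than the minimax bag size.
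\end{abstract}

\section{Introduction}\label{sec:intro}
We study regression from probability measures to a separable Hilbert space when the input measures are accessible only through samples.

\textbf{Our goal, informally:} Pairs $(x_i,y_i)$, $i=1,\ldots,l$, are drawn independently, where $x_i$ is a probability distribution and $y_i$ is its label. In place of $x_i$ we receive a bag of $N$ points drawn from it. If the $x_i$ were known, the best achievable excess risk would be of order $l^{-bc/(bc+1)}$ \citep{caponnetto07}. Here $b>1$ describes the spectral decay of the inputs and $c\in(1,2]$ the smoothness of the regression function. Large bags are expensive to collect, and the cost of forming a Gram matrix is quadratic in $N$. This leads to the following questions:
\begin{center}
\fbox{\begin{minipage}{0.8\textwidth}
What is the minimax excess risk as a function of both $l$ and $N$? Which bag size is necessary and sufficient for the one-stage rate?
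\end{minipage}}
\end{center}

\citet[Theorem~5]{szabo16} analysed mean embedding based ridge regression (MERR) for kernels whose feature map is H\"older continuous with exponent $h\le1$. They showed that $N=l^{\frac{b(c+1)}{h(bc+1)}}\log l$ suffices, and \citet{fang20} removed the logarithm. The strongest later result that we know is due to \citet{bachoc25}, who lowered the exponent for the Gaussian kernel with real outputs. Their exponent is a maximum of several terms, one of which is $\frac{b(c+2)}{2(bc+1)}$. All of these are sufficient conditions. We are not aware of an earlier lower bound in $N$ for this model.

Our \textbf{contribution} is a set of matching upper and lower bounds. We allow any $h>0$. We also assume that the mean label depends on $x$ only through its embedding, which is automatic for characteristic embeddings.
\begin{enumerate}
\item \textbf{The minimax rate.} We introduce split-bag extrapolated ridge regression (SERR) and prove that its excess risk is at most of order
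\begin{equation}\label{eq:rS}
\rS(l,N)=l^{-\frac{bc}{bc+1}}+(lN)^{-\frac{c}{c+1}}+N^{-h}.
\end{equation}
For every $h$ we construct a kernel for which no estimator does better. For the set, Gaussian, Cauchy and inverse multiquadric kernels, $h$ can be taken arbitrarily large, and we prove for each of them that the first two terms are unavoidable.
\item \textbf{The exact rate of MERR.} We prove that the worst-case excess risk of MERR is of order
\begin{equation}\label{eq:rM}
\rM(l,N)=l^{-\frac{bc}{bc+1}}+N^{-\frac{2c}{c+1}}+N^{-h}.
\end{equation}
Thus MERR attains the minimax bag size if $h\le\frac{2c}{c+1}$, which includes the whole range $h\le1$ considered by \citet{szabo16}. For larger $h$ it does not.
\end{enumerate}
Table~\ref{tab:compare} compares the bag sizes. The upper bounds hold on general domains and for vector-valued outputs. The lower bounds are proved for distributions on a countable alphabet, embedded by their probability mass functions.

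\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lccc}
\toprule
 & H\"older, $h\le1$ & Gaussian & Gaussian, $b=2$, $c=\frac32$\\
\midrule
\citet{szabo16} & $\frac{b(c+1)}{h(bc+1)}$ & $\frac{b(c+1)}{bc+1}$ & $5/4$\\
\citet{bachoc25} & -- & $\ge\frac{b(c+2)}{2(bc+1)}$ & $7/8$\\
MERR, this paper & $\frac{bc}{h(bc+1)}$ & $\frac{b(c+1)}{2(bc+1)}$ & $5/8$\\
SERR, and the lower bound & $\frac{bc}{h(bc+1)}$ & $\frac{b-1}{bc+1}$ & $1/4$\\
\bottomrule
\end{tabular}
\caption{Exponents $a$ for which $N=l^a$ gives the one-stage rate. The first row needs an extra factor $\log l$. In the H\"older column our upper bounds use Assumption~6.}
\label{tab:compare}
\end{table}

The analyses cited above compare the two-stage estimator with the one that knows the $x_i$. We avoid this comparison. We regard the labelled bags as a single i.i.d.\ sample with noisy features, and track the bias and the variance of the features separately. The main difficulty in the lower bounds is the term $N^{-h}$. For it we use two families of distributions whose embeddings are at distance of order $N^{-1/2}$ from each other, although their bags have exactly the same law.

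Section~\ref{sec:problem} defines the problem and the estimators, and Section~\ref{sec:assumptions} lists the assumptions. The results are in Section~\ref{sec:results}. Related work is reviewed in Section~\ref{sec:related}, and Section~\ref{sec:conclusion} concludes. The proofs are completed in Section~\ref{sec:proofs}, and Section~\ref{sec:discussion} verifies the assumptions for concrete kernels.

\section{The Distribution Regression Problem}\label{sec:problem}
We fix notation in Section~\ref{sec:notation} and describe the task and the two estimators in Section~\ref{sec:estimators}.

\subsection{Notation}\label{sec:notation}
\begin{itemize}
\item \textbf{Norms, orders:} $\|\cdot\|$ is the Hilbert norm of a vector or the operator norm of an operator, $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm, and $\succeq$ is the order on self-adjoint operators. The constants hidden in $\lesssim$, $\gtrsim$, $\asymp$ may depend on the kernels, on the constants of Section~\ref{sec:assumptions} and on the order $J$ below. They never depend on $l$, $N$, $\lambda$, the confidence level or the meta distribution.
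\item \textbf{Mean embedding:} $H$ is the reproducing kernel Hilbert space (RKHS) of a kernel $k$ on a space $\X$. A Borel probability measure $x$ on $\X$ has embedding $\mu_x=\int k(\cdot,u)\,\mathrm dx(u)$. The set of all embeddings is $X\subseteq H$.
\item \textbf{Hypothesis space:} $\HK$ is an RKHS of functions from $X$ to a Hilbert space $Y$, with operator-valued kernel $K$. The operators $K_\mu:Y\to\HK$ satisfy $f(\mu)=K_\mu^*f$ and $K(\mu,\nu)=K_\mu^*K_\nu$.
\end{itemize}

\subsection{Distribution Regression and the Two Estimators}\label{sec:estimators}
The pairs $(x_i,y_i)_{i=1}^l$ are i.i.d.\ copies of $(x,y)\sim\M$. Given these pairs, the points $x_{i,1},\ldots,x_{i,N}\sim x_i$ are drawn independently. Only the bags and the labels are observed. Let $\rho_X$ be the law of $\mu_x$, and put
\[
f_\rho(\mu_x)=\E[y\mid\mu_x],\qquad \Phi=K_{\mu_x},\qquad T=\E[\Phi\Phi^*],\qquad \Ne(\lambda)=\operatorname{Tr}[(T+\lambda)^{-1}T].
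\]
As in \citet{szabo16}, the performance of $f:X\to Y$ is measured by the excess risk
\[
\Ex(f)=\E\|f(\mu_x)-y\|^2-\E\|f_\rho(\mu_x)-y\|^2=\|f-f_\rho\|_{L^2(\rho_X)}^2 .
\]
If $f,f_\rho\in\HK$, this equals $\|\sqrt T(f-f_\rho)\|^2$.

Both estimators compute from bag $i$ two approximations $U_i,V_i$ of $K_{\mu_{x_i}}$. For $\lambda>0$ they return
\begin{equation}\label{eq:est}
\hat f^\lambda=(\hat T+\lambda)^{-1}\hat g,\qquad
\hat T=\frac1{2l}\sum_{i=1}^l(U_iV_i^*+V_iU_i^*),\qquad
\hat g=\frac1{2l}\sum_{i=1}^l(U_i+V_i)y_i,
\end{equation}
with $\hat f^\lambda=0$ if the inverse does not exist.
\begin{itemize}
\item \textbf{MERR} takes $U_i=V_i=K_{\hat\mu_i}$, where $\hat\mu_i$ is the empirical embedding of the whole bag. This is the estimator of \citet{szabo16}.
\item \textbf{SERR of order $J\ge1$} is defined for $N\ge2J$. Let $n=\lfloor N/(2J)\rfloor$. Let $\mu'_{i,j}$ and $\mu''_{i,j}$ be the empirical embeddings of the first $jn$ and of the last $jn$ points of bag $i$. Then
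\begin{equation}\label{eq:UV}
U_i=\sum_{j=1}^Jw_jK_{\mu'_{i,j}},\qquad V_i=\sum_{j=1}^Jw_jK_{\mu''_{i,j}},\qquad w_j=\frac{(-1)^{J-j}j^J}{j!\,(J-j)!}.
\end{equation}
\end{itemize}

\begin{remark}~
\begin{itemize}
\item \emph{Two corrections:} In SERR, $U_i$ and $V_i$ are independent given $x_i$, so their noise does not inflate $\E\hat T$. The generalized jackknife weights $w_j$ reduce the bias caused by the nonlinearity of $\mu\mapsto K_\mu$. Both devices are classical (Section~\ref{sec:related}).
\item \emph{Closed form:} Let $\mathbf W=[U_1,\ldots,U_l,V_1,\ldots,V_l]:Y^{2l}\to\HK$, let $\Pi$ swap the two halves of $Y^{2l}$, and let $\mathbf y=[y_1;\ldots;y_l]$. Since $\hat T=\mathbf W\Pi\mathbf W^*/(2l)$,
\[
\hat f^\lambda=\mathbf W(\mathbf W^*\mathbf W+2l\lambda\Pi)^{-1}[\mathbf y;\mathbf y].
\]
This is a $2l\times2l$ block system whose entries are linear combinations of values of $K$. No derivative of $K$ is evaluated.
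\end{itemize}
\end{remark}

\section{Assumptions}\label{sec:assumptions}
We work under the following conditions.
\begin{enumerate}
\item The topological space $\X$ is separable.
\item The Hilbert space $Y$ is separable.
\item The kernel $k$ is continuous and $\sup_uk(u,u)\le B_k$.
\item $\|K_\mu\|_\HS^2\le B_K$ on $X$, and $\mu\mapsto K_\mu$ is \emph{$h$-smooth} for some $h>0$. This means the following, with $m=\lceil h\rceil-1$. For each $\mu\in X$ and $1\le s\le m$ there is an operator-valued $s$-linear map $D_s(\mu)$ on $H^s$, of norm at most $L$, such that
\begin{equation}\label{eq:smooth}
\Big\|K_\nu-K_\mu-\sum_{s=1}^mD_s(\mu)[\nu-\mu,\ldots,\nu-\mu]\Big\|\le L\|\nu-\mu\|^h\qquad(\mu,\nu\in X).
\end{equation}
\item $\|y\|\le C$ almost surely.
\item $\E[y\mid x]=f_\rho(\mu_x)$ almost surely.
\end{enumerate}
For $h\le1$ the sum in \eqref{eq:smooth} is empty, and Assumptions 1--5 are those of \citet{szabo16}. Assumption~6 holds whenever $x\mapsto\mu_x$ is injective, and we also state what remains true without it. Since $X$ is bounded, $h$-smoothness implies $h'$-smoothness for every $0<h'<h$, with a different $L$. In particular $\mu\mapsto K_\mu$ is continuous, and $H$ and $\HK$ are separable.

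\textbf{The class $\Pc$} \citep{caponnetto07}: Fix $R,\alpha,\beta>0$, $b>1$ and $c\in(1,2]$. A meta distribution $\M$ satisfying Assumption~5 belongs to $\Pc$ if
\begin{equation}\label{eq:source}
f_\rho=T^{\frac{c-1}2}g\quad\text{for some }g\in\HK\text{ with }\|g\|^2\le R,
\end{equation}
and the nonzero eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of $T$ obey $\alpha\le n^b\lambda_n\le\beta$ for all $n\ge1$. Our upper bounds do not use $\alpha$.

\textbf{Standard kernels:} For $Y=\R$, we call $K$ \emph{standard} if it is the set kernel $K(\mu,\nu)=\ip\mu\nu$, or if
\begin{equation}\label{eq:radial}
K(\mu,\nu)=F(\|\mu-\nu\|^2),\qquad F(t)=\int_{(0,\infty)}e^{-st}\,\mathrm d\Lambda(s),
\end{equation}
where $\Lambda$ is a finite nonzero measure with finite moments of all orders. This covers the Gaussian, Cauchy and inverse multiquadric kernels. Standard kernels satisfy Assumption~4 for every $h$ (Section~\ref{sec:discussion}).

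\section{Error Bounds, Minimax Rates \& the Critical Bag Size}\label{sec:results}
We give the upper bounds in Section~\ref{sec:upper}, the lower bounds in Section~\ref{sec:lower}, and the resulting trade-off in Section~\ref{sec:tradeoff}.

\subsection{Upper Bounds}\label{sec:upper}
Let $(U,V)$ be the features of a generic bag, and let $\bar\Phi=\E[U\mid x]=\E[V\mid x]$. Their squared bias and mean squared error are
\[
\varepsilon=\E\|\bar\Phi-\Phi\|^2,\qquad v=\E\|U-\Phi\|^2 .
\]
Put $(\gamma,B)=(v,B_K)$ for MERR and $(\gamma,B)=(\varepsilon,B_K(\sum_j|w_j|)^2)$ for SERR. In both cases
\begin{equation}\label{eq:gamma}
\big\|\E[(U-\Phi)(V-\Phi)^*]\big\|\le\gamma,\qquad \|U\|_\HS^2,\ \|V\|_\HS^2\le B .
\end{equation}
For SERR, the first bound uses the conditional independence of $U$ and $V$.

\begin{theorem}[Finite-sample excess risk bound]\label{thm:finite}
Suppose that Assumptions 1--5 and \eqref{eq:source} hold, and let $\hat f^\lambda$ be MERR or SERR. For $\eta\in(0,1)$ put $C_\eta=\log(4/\eta)$ and
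\[
M=C+\sqrt B\|f_\rho\|,\qquad \De(\lambda)=2\Ne(\lambda)+\frac{2v}\lambda,\qquad \zeta^2=\E\big\|\E[y\mid x]-f_\rho(\mu_x)\big\|^2 .
\]
If $\lambda\ge2\varepsilon$ and $l\ge256\,C_\eta^2B\,(1+\De(\lambda))/\lambda$, then with probability at least $1-\eta$
\[
\sqrt{\Ex(\hat f^\lambda)}\le4\left[\sqrt R\,\lambda^{\frac c2}+\|f_\rho\|\Big(\sqrt\varepsilon+\frac\gamma{\sqrt\lambda}\Big)+\zeta\sqrt{\frac\varepsilon\lambda}+2MC_\eta\Big(\frac{2\sqrt B}{l\sqrt\lambda}+\sqrt{\frac{\De(\lambda)}l}\Big)\right].
\]
\end{theorem}

Under Assumption~6 we have $\zeta=0$, so the leading bias term $\sqrt\varepsilon$ is not divided by $\sqrt\lambda$. The next lemma expresses $\varepsilon$ and $v$ in terms of the bag size.

\begin{lemma}[Accuracy of the features]\label{lem:features}
Under Assumptions 1--4, both estimators have $v\lesssim N^{-\min(h,1)}$. MERR has $\varepsilon\lesssim N^{-\min(h,2)}$, and SERR of order $J\ge m$ has $\varepsilon\lesssim N^{-h}$. For the set kernel, $\varepsilon=0$.
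\end{lemma}

\begin{theorem}[Rates on $\Pc$]\label{thm:rates}
Suppose that Assumptions 1--6 hold and $\M\in\Pc$. Let $r=\rS(l,N)$ for SERR of order $J\ge m$, and let $r=\rM(l,N)$ for MERR. Take $\lambda=r^{1/c}$. There are constants $c_0,C_0>0$, independent of $l,N,\eta,\M$, such that
\[
\mathbb P\big(\Ex(\hat f^\lambda)\le C_0C_\eta^2\,r\big)\ge1-\eta\qquad\text{whenever }C_\eta^2\,r^{\frac{c-1}c}\le c_0 .
\]
Without Assumption~6, the same holds after replacing $N^{-h}$ by $N^{-hc/(c+1)}$ in $r$. For the set kernel it holds with the term $N^{-h}$ deleted, for any $J\ge1$ and without Assumption~6.
\end{theorem}

Lemma~\ref{lem:features} and Theorem~\ref{thm:rates} are proved in Sections~\ref{sec:pf-features} and~\ref{sec:pf-rates}.

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:finite}} (the bounds of Steps 1 and 4 are derived in Section~\ref{sec:pf-upper}). Write $A=(T+\lambda)^{-1/2}$, so that $\|A\|\le\lambda^{-1/2}$ and $\|\sqrt TA\|\le1$.
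\begin{enumerate}
\item \textbf{Invertibility:} The operator $\hat T$ need not be positive. Nevertheless, with probability at least $1-\eta/2$,
\begin{equation}\label{eq:inv}
A(\hat T+\lambda)A\succeq\tfrac14I .
\end{equation}
\item \textbf{Decomposition:} The vector $\bar\xi=\hat g-\hat Tf_\rho$ is the average of $l$ i.i.d.\ copies of
\[
\xi=\tfrac12\big[U(y-V^*f_\rho)+V(y-U^*f_\rho)\big].
\]
On the event \eqref{eq:inv} we have $\hat f^\lambda-f_\rho=A[A(\hat T+\lambda)A]^{-1}A(\bar\xi-\lambda f_\rho)$. Hence
\[
\sqrt{\Ex(\hat f^\lambda)}\le4\big[\lambda\|Af_\rho\|+\|A\E\xi\|+\|A(\bar\xi-\E\xi)\|\big].
\]
\item \textbf{Regularization error:} By \eqref{eq:source} and $1<c\le2$,
\[
\lambda\|Af_\rho\|\le\lambda\sqrt R\,\sup_{t\ge0}(t+\lambda)^{\frac{c-2}2}=\sqrt R\,\lambda^{\frac c2}.
\]
\item \textbf{Mean and fluctuation of $\bar\xi$:} We have
\begin{equation}\label{eq:mean}
\|A\E\xi\|\le\zeta\sqrt{\varepsilon/\lambda}+\|f_\rho\|\big(\sqrt\varepsilon+\gamma/\sqrt\lambda\big).
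\end{equation}
Moreover, with probability at least $1-\eta/2$,
\begin{equation}\label{eq:fluct}
\|A(\bar\xi-\E\xi)\|\le2MC_\eta\Big(\frac{2\sqrt B}{l\sqrt\lambda}+\sqrt{\frac{\De(\lambda)}l}\Big).
\end{equation}
\item \textbf{Union bound:} The events \eqref{eq:inv} and \eqref{eq:fluct} hold together with probability at least $1-\eta$. Inserting Steps 3 and 4 into Step 2 gives the claim.\qed
\end{enumerate}

\subsection{Lower Bounds}\label{sec:lower}
In this section $\X$ is countably infinite and discrete, $k(u,u')=\mathbf 1\{u=u'\}$, and $Y=\R$. Then $H=\ell^2(\X)$ and $\mu_x$ is the probability mass function of $x$, so Assumptions 1--3 and 6 hold. For each $h>0$, Section~\ref{sec:kernel} constructs a kernel $K^{(h)}$ that satisfies Assumption~4 and does not depend on $l$ or $N$. For a standard kernel we set $h=\infty$ and read $N^{-h}$ as $0$.

\begin{theorem}[Minimax lower bound]\label{thm:lower}
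Let $K$ be a standard kernel or $K^{(h)}$. There are $\alpha_0,\beta_0>0$, depending only on $K$ and $b$, with the following property. For all $R,C>0$, $c\in(1,2]$, $\alpha\le\alpha_0$ and $\beta\ge\beta_0$, there is $c_1>0$ such that
\[
\inf_{\hat f}\ \sup_{\M\in\Pc}\mathbb P\big(\Ex(\hat f)\ge c_1\,\rS(l,N)\big)\ge\tfrac18\qquad\text{for all }l,N\ge1 .
\]
The infimum is over all estimators based on the labelled bags, whether or not they take values in $\HK$.
\end{theorem}

\begin{theorem}[Lower bound for MERR]\label{thm:merr}
Let $K$ be the set kernel or $K^{(h)}$, and let the class constants be as in Theorem~\ref{thm:lower}. There are $c_2,N_0>0$ such that for all $l\ge1$, all $N\ge N_0$ and every data-dependent choice $\hat\lambda>0$, MERR satisfies
\[
\sup_{\M\in\Pc}\mathbb P\big(\Ex(\hat f^{\hat\lambda})\ge c_2\,\rM(l,N)\big)\ge\tfrac18 .
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:pf-lower}.

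\subsection{The Computational-Statistical Trade-off}\label{sec:tradeoff}
\begin{corollary}[Critical bag size]\label{cor:bag}
Let $N=\lceil l^a\rceil$ with $a>0$, and put
\[
a_{\mathrm S}=\frac{\max\{bc/h,\ b-1\}}{bc+1},\qquad a_{\mathrm M}=\frac{\max\{bc/h,\ b(c+1)/2\}}{bc+1}.
\]
\begin{itemize}
\item Under Assumptions 1--6, the rate $\mathcal O_p(l^{-bc/(bc+1)})$ is attained uniformly on $\Pc$ by SERR if $a\ge a_{\mathrm S}$, and by MERR if $a\ge a_{\mathrm M}$. For standard kernels this holds with $h=\infty$ and without Assumption~6.
\item In the setting of Theorem~\ref{thm:lower}, no estimator attains this rate uniformly if $a<a_{\mathrm S}$. In the setting of Theorem~\ref{thm:merr}, MERR does not attain it uniformly if $a<a_{\mathrm M}$.
\end{itemize}
\end{corollary}
\begin{proof}
Comparing exponents shows that $\rS\lesssim l^{-bc/(bc+1)}$ if and only if $a\ge a_{\mathrm S}$, and likewise for $\rM$ and $a_{\mathrm M}$. For a standard kernel, apply Theorem~\ref{thm:rates} with the finite value $h=2/a$, for which $N^{-hc/(c+1)}\le1/l$.
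\end{proof}

\begin{remark}~
\begin{itemize}
\item \emph{$h$-dependence:} Additional smoothness lowers the bag size of MERR until $h=\frac{2c}{c+1}$. It lowers the minimax bag size until $h=\frac{bc}{b-1}$.
\item \emph{Below the threshold:} For a standard kernel and $0<a\le a_{\mathrm S}$, the minimax rate in the setting of Section~\ref{sec:lower} is $(lN)^{-c/(c+1)}$. Only the total number of sampled points matters in this regime.
\item \emph{Bounded bags:} With the set kernel, SERR has rate $l^{-c/(c+1)}$ already for $N=2$. With $K^{(h)}$, no estimator is uniformly consistent while $N$ stays bounded.
\item \emph{Cost:} For standard kernels, both estimators use $O(l^2N^2)$ evaluations of $k$. In the example of Table~\ref{tab:compare} this is $l^{5/2}$ for SERR, against $l^{15/4}$ at the bag size of \citet{bachoc25}.
\end{itemize}
\end{remark}

\section{Related Work}\label{sec:related}
\textbf{Two-stage sampled kernel methods:} The model and MERR come from \citet{szabo16}. The class $\Pc$ and the use of concentration after preconditioning by $T+\lambda$ come from \citet{caponnetto07}. Sufficient bag sizes are also known for stochastic gradient descent \citep{mucke21} and for sliced Wasserstein kernels \citep{meunier22}. Recent work treats classification \citep{fiedler26} and semi-supervised regression \citep{kim26}. The observation that the near-unbiasedness of empirical embeddings lowers the required bag size is due to \citet{bachoc25}. Their theory also covers embeddings based on optimal transport, which we do not consider.

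\textbf{Errors in variables and functional data:} Using one noisy replicate as an instrument for another is a standard correction for measurement error \citep{fuller87}. The closest result of this type is by \citet{yan26}. They study functional \emph{linear} regression from noisy point evaluations of the covariates, estimate the covariance operator without bias by dropping diagonal terms, and obtain a two-term minimax rate with a phase transition. SERR with the set kernel is a split-sample counterpart of their estimator in a different observation model. Nonlinear kernels bring the additional problem that the features themselves are biased.

\textbf{Estimation of smooth functionals:} Cancelling bias by combining plug-in estimates at several sample sizes is the generalized jackknife \citep{schucany71}. It was analysed for H\"older functionals by \citet{jiao20} and \citet{koltchinskii22}, and our proof of Lemma~\ref{lem:features} follows this line of argument. The term $N^{-h}$ parallels the smoothness term in the minimax risk of estimating a known functional \citep{nemirovski00,koltchinskii23}. Hard functionals in that literature are likewise built from bumps on a separated set.

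\textbf{Lower bound techniques:} We use the methods of Le Cam and Assouad \citep{tsybakov09}. The first term of Theorem~\ref{thm:lower} is the one-stage bound of \citet{caponnetto07}. We include a short proof because we need it for our particular kernels and bounded labels. The indistinguishable families behind $N^{-h}$ adapt the secret sharing scheme of \citet{shamir79}.

\section{Conclusion}\label{sec:conclusion}
We have determined, up to constants, the worst-case minimax rate of well-specified distribution regression on $\Pc$ as a function of $l$ and $N$, together with the worst-case rate of MERR.

The results have the following limits. The lower bounds use one embedding kernel $k$, and the term $N^{-h}$ is shown to be necessary for a constructed kernel $K$, so particular pairs $(k,K)$ may allow faster rates. We do not know whether $N^{-hc/(c+1)}$ is sharp when Assumption~6 fails. As in the earlier work, $\lambda$ depends on the class parameters, and the risk is evaluated at the exact embedding of the test distribution. The misspecified case $f_\rho\notin\HK$ is not treated here.

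\section{Proofs}\label{sec:proofs}
Sections~\ref{sec:pf-upper} and~\ref{sec:pf-lower} prove the upper and the lower bounds. The two standard tools that they use are stated in Section~\ref{sec:lemmas}.

\subsection{Proofs of the Upper Bounds}\label{sec:pf-upper}
Since $\E\|A\Phi\|_\HS^2=\Ne(\lambda)$, we have
\begin{equation}\label{eq:AU}
\E\|AV\|^2=\E\|AU\|^2\le2\E\|A\Phi\|_\HS^2+\frac2\lambda\E\|U-\Phi\|^2=\De(\lambda).
\end{equation}

\subsubsection{Proof of the invertibility bound \eqref{eq:inv}}
For $f\in\HK$ we have $\ip{(\E\hat T)f}f=\E\ip{U^*f}{V^*f}\ge\E\|\bar\Phi^*f\|^2$. This is an equality for SERR, by conditional independence, and it is Jensen's inequality for MERR. Also,
\[
\ip{Tf}f=\E\|\Phi^*f\|^2\le2\E\|\bar\Phi^*f\|^2+2\varepsilon\|f\|^2 .
\]
Hence $\E\hat T\succeq T/2-\varepsilon I$. Because $\lambda\ge2\varepsilon$, this gives $A(\E\hat T+\lambda)A\succeq\frac12I$.

The operator $A\hat TA$ is the average of $l$ i.i.d.\ copies of $\Xi=\frac12A(UV^*+VU^*)A$, and
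\[
\|\Xi\|_\HS\le\|AU\|\,\|AV\|_\HS\le\|AU\|\sqrt{B/\lambda}.
\]
So $\|\Xi\|_\HS\le B/\lambda$, and $\E\|\Xi\|_\HS^2\le B\De(\lambda)/\lambda$ by \eqref{eq:AU}. By Lemma~\ref{lem:bernstein} and the condition on $l$, with probability at least $1-\eta/2$,
\[
\|A(\hat T-\E\hat T)A\|\le2C_\eta\Big(\frac{2B}{\lambda l}+\sqrt{\frac{B\De(\lambda)}{\lambda l}}\Big)\le\frac1{64}+\frac18<\frac14 .
\]
This proves \eqref{eq:inv}.

\subsubsection{Proof of the bounds \eqref{eq:mean} and \eqref{eq:fluct}}
The two summands of $\xi$ have the same law. Therefore
\[
\E\xi=\E[U(y-\Phi^*f_\rho)]-\E[\Phi(V-\Phi)^*f_\rho]-\E[(U-\Phi)(V-\Phi)^*]f_\rho .
\]
We bound the norm of each term after applying $A$.
\begin{itemize}
\item The bag and the label are independent given $x$, and $\E[\Phi(y-\Phi^*f_\rho)]=0$ by the definition of $f_\rho$. So the first term equals $\E[(\bar\Phi-\Phi)(\E[y\mid x]-f_\rho(\mu_x))]$. By the Cauchy--Schwarz inequality it contributes at most $\zeta\sqrt{\varepsilon/\lambda}$.
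\item The second expectation equals $\E[\Phi z]$, where $z=(\bar\Phi-\Phi)^*f_\rho$. For every unit vector $\varphi\in\HK$,
\[
\ip\varphi{A\E[\Phi z]}=\E\ip{\Phi^*A\varphi}z\le\|\sqrt TA\varphi\|\,(\E\|z\|^2)^{1/2}\le\sqrt\varepsilon\,\|f_\rho\| .
\]
\item The third term contributes at most $\gamma\|f_\rho\|/\sqrt\lambda$, by \eqref{eq:gamma}.
\end{itemize}
This proves \eqref{eq:mean}.

Next, $\|A\xi\|\le\frac M2(\|AU\|+\|AV\|)$. Thus $\|A\xi\|\le M\sqrt{B/\lambda}$, and $\E\|A\xi\|^2\le M^2\De(\lambda)$ by \eqref{eq:AU}. Lemma~\ref{lem:bernstein} gives \eqref{eq:fluct}.

\subsubsection{Proof of Lemma~\ref{lem:features}}\label{sec:pf-features}
We condition on $x$ throughout, and all bounds are uniform in $x$. Let $\mu=\mu_x$, and let $\hat\mu_p$ be the empirical embedding of $p$ points drawn from $x$. By Lemma~\ref{lem:bernstein}, $\|\hat\mu_p-\mu\|\le6\sqrt{B_k/p}\,\log(2/\eta)$ with probability at least $1-\eta$. Integrating this tail bound gives
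\begin{equation}\label{eq:moments}
\E\|\hat\mu_p-\mu\|^t\lesssim p^{-t/2}\qquad\text{for each fixed }t>0 .
\end{equation}

\textbf{The weights.} For $0\le i\le J-1$,
\begin{equation}\label{eq:weights}
\sum_{j=1}^Jw_jj^{-i}=\frac1{J!}\sum_{j=0}^J(-1)^{J-j}\binom Jjj^{J-i}=\mathbf 1\{i=0\},
\end{equation}
because the second sum is the $J$-th forward difference of the monomial of degree $J-i$.

\textbf{Mean squared error.} The map $\mu\mapsto K_\mu$ is $\min(h,1)$-smooth, so \eqref{eq:moments} gives $\E\|K_{\hat\mu_p}-K_\mu\|^2\lesssim p^{-\min(h,1)}$. For MERR take $p=N$. For SERR take $p=jn\ge N/(4J)$ and use $\sum_jw_j=1$.

\textbf{Bias.} Write $\hat\mu_p-\mu=p^{-1}\sum_{i=1}^pZ_i$ with i.i.d., bounded, centred $Z_i$. Expand $D_s(\mu)$ by multilinearity. Group the index tuples according to the partition $\pi$ of $\{1,\ldots,s\}$ that records which indices coincide. This gives
\[
\E D_s(\mu)[\hat\mu_p-\mu,\ldots,\hat\mu_p-\mu]=\sum_\pi\frac{p(p-1)\cdots(p-|\pi|+1)}{p^s}\,d_\pi ,
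\]
where $|\pi|$ is the number of blocks and the operators $d_\pi$ do not depend on $p$.

If $\pi$ has a singleton block, then $d_\pi=0$ because the $Z_i$ are centred and independent. Otherwise $1\le|\pi|\le s/2$, and the coefficient of $d_\pi$ is a linear combination of $p^{-1},\ldots,p^{-(s-1)}$. By \eqref{eq:smooth} and \eqref{eq:moments}, there are therefore operators $G_i$, independent of $p$, such that
\begin{equation}\label{eq:expansion}
\Big\|\E K_{\hat\mu_p}-K_\mu-\sum_{i=1}^{m-1}p^{-i}G_i\Big\|\lesssim p^{-h/2}\qquad(p\ge1).
\end{equation}
For SERR, combine \eqref{eq:expansion} at $p=n,2n,\ldots,Jn$ with the weights $w_j$. Since $m-1\le J-1$, \eqref{eq:weights} cancels every $G_i$, and $\|\bar\Phi-\Phi\|\lesssim N^{-h/2}$. For MERR, apply \eqref{eq:expansion} with $\min(h,2)$ in place of $h$, in which case the sum is empty. For the set kernel, $K_\mu$ is linear in $\mu$, so $\bar\Phi=\Phi$.\qed

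\subsubsection{Proof of Theorem~\ref{thm:rates}}\label{sec:pf-rates}
Take $c_0\le1$, so that $\lambda\le1$. On $\Pc$ we have $\|f_\rho\|^2\le R\beta^{c-1}$ and
\[
\Ne(\lambda)\le\int_0^\infty\min\{1,\beta t^{-b}/\lambda\}\,\mathrm dt=\frac b{b-1}\Big(\frac\beta\lambda\Big)^{1/b}.
\]
Every term of $r$ is at most $\lambda^c$. The first term gives $1/l\le\lambda^{c+1/b}$, so $(1+\Ne(\lambda))/l\lesssim\lambda^c$. We claim that
\begin{equation}\label{eq:three}
\varepsilon\lesssim\lambda^c,\qquad\gamma\lesssim\lambda^{\frac{c+1}2},\qquad\frac v{\lambda l}\lesssim\lambda^c .
\end{equation}
We use Lemma~\ref{lem:features}, together with $N^{-h}\le\lambda^c\le\lambda^{(c+1)/2}\le\lambda$.
\begin{itemize}
\item For MERR, the second term of $\rM$ gives $1/N\le\lambda^{(c+1)/2}$. Hence $\varepsilon\lesssim N^{-h}+N^{-2}\lesssim\lambda^c$ and $\gamma=v\lesssim N^{-h}+N^{-1}\lesssim\lambda^{(c+1)/2}$. In particular $v/(\lambda l)\lesssim1/l\le\lambda^c$.
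\item For SERR, $\gamma=\varepsilon\lesssim\lambda^c$. The second term of $\rS$ gives $1/(lN)\le\lambda^{c+1}$. Hence $v/(\lambda l)\lesssim(N^{-h}+N^{-1})/(\lambda l)\le1/l+\lambda^c\lesssim\lambda^c$.
\end{itemize}
This proves \eqref{eq:three}. It follows that $\varepsilon/\lambda$ and $(1+\De(\lambda))/(\lambda l)$ are both $\lesssim\lambda^{c-1}\le c_0/C_\eta^2$. So the two conditions of Theorem~\ref{thm:finite} hold if $c_0$ is small. In its conclusion $\zeta=0$, and $1/(l\sqrt\lambda)\le\lambda^{c-1/2}\le\lambda^{c/2}$. Every term is therefore $\lesssim C_\eta\lambda^{c/2}$, as required.

If Assumption~6 is dropped and $r$ is modified as stated, then $N^{-h}\le\lambda^{c+1}$. The argument above still applies, and it now gives $\varepsilon\lesssim\lambda^{c+1}$ for both estimators. Since $\zeta\le2C$, the term $\zeta\sqrt{\varepsilon/\lambda}$ is also $\lesssim\lambda^{c/2}$. For the set kernel, $\varepsilon=0$ and $v\lesssim1/N$, so neither $N^{-h}$ nor $\zeta$ enters.\qed

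\subsection{Proofs of the Lower Bounds}\label{sec:pf-lower}
We identify a distribution with its mass function, and we label the countable set $\X$ as the disjoint union
\[
\X=(\mathbb Z\setminus\{0\})\ \sqcup\ \{u_1,u_2\}\ \sqcup\bigsqcup_{q\ge5\text{ prime}}\F_q^2 .
\]
Both $\rS$ and $\rM$ are at most three times their largest term, so it suffices to treat each term separately.

\subsubsection{The kernel $K^{(h)}$}\label{sec:kernel}
For a prime $q\ge5$ and $s\in\{0,1\}$, consider the polynomials over $\F_q$ of the form
\[
P(t)=s\,t^{(q-1)/2}+\sum_{0\le i<(q-1)/2}z_it^i,\qquad z_i\in\F_q .
\]
Let $G_{q,s}\subset X$ be the set of uniform distributions on their graphs $\{(t,P(t)):t\in\F_q\}\subset\F_q^2$.

\begin{lemma}\label{lem:code}
(a) Every $\nu\in G_{q,s}$ has $\|\nu\|^2=1/q$. Distinct $\nu\in G_{q,s}$ and $\nu'\in G_{q',s'}$ satisfy $\|\nu-\nu'\|^2\ge\max(1/q,1/q')$.

(b) Let $N\le(q-1)/2$. Draw $\nu$ uniformly from $G_{q,s}$ and then draw a bag of size $N$ from $\nu$. The law of the bag does not depend on $s$.
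\end{lemma}
\begin{proof}
(a) Each $\nu$ has $q$ atoms of mass $1/q$. If $q\ne q'$, the supports are disjoint. If $q=q'$, the two polynomials agree at fewer than $q/2$ points. The graphs then have a symmetric difference of more than $q$ points, each contributing $q^{-2}$.

(b) The first coordinates of the sampled points are i.i.d.\ uniform and independent of $P$. They take at most $(q-1)/2$ distinct values. By Lagrange interpolation, the linear map from $(z_i)$ to the values of $\sum_iz_it^i$ at these points is onto. The values of $P$ there are thus independent and uniform, for either $s$.
\end{proof}

Fix a $C^\infty$ function $\vartheta:\R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. Put $\psi_0(\mu)=\vartheta(2\|\mu\|^2)$ and
\begin{align*}
\psi(\mu)&=\psi_0(\mu)+\sum_q\sum_{\nu\in G_{q,1}}q^{-h/2}\,\vartheta\big(16q\|\mu-\nu\|^2\big),\\
K^{(h)}(\mu,\mu')&=(1-\psi_0(\mu))(1-\psi_0(\mu'))\ip\mu{\mu'}+\psi(\mu)\psi(\mu').
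\end{align*}
The bump at $\nu\in G_{q,1}$ is supported in the closed ball of radius $q^{-1/2}/4$ around $\nu$. By Lemma~\ref{lem:code}(a), these balls are disjoint, avoid every $G_{q',0}$, and lie in $\{\|\mu\|^2\le5/16\}$. Hence $0\le\psi\le2$, and the following properties hold.
\begin{itemize}
\item[(K1)] On $X_0=\{\mu\in X:\|\mu\|^2\ge\frac12\}$ we have $\psi=\psi_0=0$, so $K^{(h)}$ equals the set kernel there. The set $X_0$ contains every distribution with at most two atoms.
\item[(K2)] For $\nu\in G_{q,s}$ we have $\psi(\nu)=1+sq^{-h/2}$ and $K^{(h)}(\cdot,\nu)=\psi(\nu)\psi$.
\end{itemize}

We now check Assumption~4. The kernel is bounded and has the feature map $\mu\mapsto((1-\psi_0(\mu))\mu,\psi(\mu))\in H\oplus\R$. It suffices to show that this map is $h$-smooth (Section~\ref{sec:discussion}). The derivatives of $\psi_0$ and of $(1-\psi_0(\mu))\mu$ are bounded on the unit ball, so only the sum of bumps needs an argument.

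Each bump has the form $q^{-h/2}\phi(\sqrt q(\mu-\nu))$, where $\phi(z)=\vartheta(16\|z\|^2)$ has bounded derivatives of every order. Its derivatives of order $i\le m$ are bounded by $q^{(i-h)/2}\sup\|D^i\phi\|\le\sup\|D^i\phi\|$. Its $m$-th derivative has the same $(h-m)$-H\"older constant as $D^m\phi$. By Taylor's theorem, all bumps satisfy \eqref{eq:smooth} with one constant $L_0$. For any two points, at most two bumps have a nonzero value or derivative at either of them. So the sum satisfies \eqref{eq:smooth} with constant $2L_0$.

\subsubsection{The common form of the hard instances}
From now on $K$ is a standard kernel or $K^{(h)}$. Let $p_j=p_1j^{-b}$, with $p_1$ chosen so that $2\sum_{j\ge1}p_j=1$. Let $Q$ be the law on $X$ that gives mass $p_{|j|}$ to the Dirac distribution $\delta_j$, for $j\in\mathbb Z\setminus\{0\}$. Every instance below has
\begin{equation}\label{eq:instance}
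\rho_X=\tfrac12Q+\tfrac12Q',\qquad\mathbb P(y=\pm C\mid x)=\tfrac12\big(1\pm f(\mu_x)/C\big).
\end{equation}
Here $|f|\le C$ on the atoms of $\rho_X$, so that $f_\rho=f$. The law $Q'$ is always such that $T_{Q'}=\int K_\nu K_\nu^*\,\mathrm dQ'(\nu)$ has rank at most two.

\textbf{Eigenvalues.} We have $K(\delta_i,\delta_j)=\kappa_1\mathbf 1\{i=j\}+\kappa_2$ with $\kappa_1>0$ and $\kappa_2\ge0$. Indeed, $(\kappa_1,\kappa_2)=(F(0)-F(2),F(2))$ for the kernels \eqref{eq:radial}, and $(\kappa_1,\kappa_2)=(1,0)$ otherwise.

The nonzero eigenvalues of $T_Q$ are those of the matrix $\big(\sqrt{p_{|i|}p_{|j|}}\,K(\delta_i,\delta_j)\big)_{i,j}$. This matrix is $\kappa_1\operatorname{diag}(p_{|j|})$ plus a positive operator of rank at most one. Since $T=\frac12T_Q+\frac12T_{Q'}$, the min-max principle gives
\[
\lambda_{n+3}\le\tfrac12\kappa_1p_{\lceil n/2\rceil}\le\lambda_n\le B_K\qquad(n\ge1).
\]
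Thus $\alpha_0\le n^b\lambda_n\le\beta_0$ with constants that depend only on $K$ and $b$. For membership in $\Pc$, it remains to check \eqref{eq:source} and $|f|\le C$ in each case.

\textbf{Symmetric pairs.} Let $\nu_+$ and $\nu_-$ be atoms of $\rho_X$ with the same mass $p$. Suppose that $K(\nu_+,\nu_+)=K(\nu_-,\nu_-)$, that $K(\nu_+,\nu)=K(\nu_-,\nu)$ for every other atom $\nu$, and that $d=K(\nu_+,\nu_+)-K(\nu_+,\nu_-)>0$. Then $\varphi=(K(\cdot,\nu_+)-K(\cdot,\nu_-))/d$ equals $\pm1$ at $\nu_\pm$ and $0$ at the other atoms. Consequently
\begin{equation}\label{eq:pair}
T\varphi=pd\,\varphi,\qquad\|\varphi\|^2=2/d,\qquad\|T^{-\frac{c-1}2}\varphi\|^2=2p^{1-c}d^{-c}.
\end{equation}

\subsubsection{Proof of Theorem~\ref{thm:lower}: the term $l^{-bc/(bc+1)}$}
Let $Q'$ be the point mass at $\delta_{u_1}$. Each $(\delta_j,\delta_{-j})$ is a symmetric pair with $p=p_j/2$ and $d=\kappa_1$. The associated functions $\varphi_j$ are orthogonal in $\HK$, because $\varphi_i$ vanishes at $\delta_{\pm j}$ for $i\ne j$. Put
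\[
n=\lceil l^{1/(bc+1)}\rceil,\qquad\theta^2=\theta_0^2\,n^{b-bc-1},\qquad f_\sigma=\theta\sum_{j=n+1}^{2n}\sigma_j\varphi_j\quad(\sigma_j=\pm1).
\]
By \eqref{eq:pair}, $\|T^{-(c-1)/2}f_\sigma\|^2\lesssim\theta^2n^{1+b(c-1)}=\theta_0^2$. So all these instances lie in $\Pc$ for a small constant $\theta_0\le C/2$.

If two sign vectors differ only at $j$, the $\chi^2$ divergence between the laws of one labelled bag is at most $6p_j\theta^2/C^2\lesssim\theta_0^2/l$. This is at most $1/(2l)$ for small $\theta_0$.

Given an estimator $\hat f$, let $\hat\sigma_j\in\{\pm1\}$ be the sign of $\hat f(\delta_j)$. For uniformly random $\sigma$, Lemma~\ref{lem:test}(a) gives $\mathbb P(\hat\sigma_j\ne\sigma_j)\ge1/4$ for each $j$. So for some $\sigma$ the expected number of wrong signs is at least $n/4$. That number never exceeds $n$, so it is at least $n/8$ with probability at least $1/8$. Each wrong sign adds at least $p_{2n}\theta^2/2$ to the excess risk. On this event $\Ex(\hat f)\gtrsim n^{-bc}\gtrsim l^{-bc/(bc+1)}$.

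\subsubsection{Proof of Theorem~\ref{thm:lower}: the term $(lN)^{-c/(c+1)}$}
Define $t\in(0,1]$ by $t^2=(lN)^{-1/(c+1)}$, and let $Q'$ be uniform on
\[
\nu_\pm=\tfrac{1\pm t}2\,\delta_{u_1}+\tfrac{1\mp t}2\,\delta_{u_2}.
\]
This is a symmetric pair with $p=1/4$ and $d\ge\kappa_1t^2$. Indeed, $d=t^2$ for the set kernel and for $K^{(h)}$. For \eqref{eq:radial}, the convexity of $F$ gives $d=F(0)-F(2t^2)\ge t^2(F(0)-F(2))$.

We compare $f_0=0$ with $f_1=\theta\varphi$, where $\theta=\theta_0t^c$. By \eqref{eq:pair}, $\|T^{-(c-1)/2}f_1\|^2\lesssim\theta_0^2$. So both instances lie in $\Pc$ for a small constant $\theta_0\le C/2$.

Let $S_\pm=\nu_\pm^{\otimes N}$. The laws $P_0$ and $P_1$ of one labelled bag differ only on bags $\mathbf u\in\{u_1,u_2\}^N$, where
\[
P_0(\mathbf u,\pm C)=\frac{(S_++S_-)(\mathbf u)}8,\qquad(P_1-P_0)(\mathbf u,\pm C)=\pm\frac\theta C\cdot\frac{(S_+-S_-)(\mathbf u)}8 .
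\]
Summing over the bags of positive probability gives
\[
\chi^2(P_1\|P_0)=\frac{\theta^2}{4C^2}\sum_{\mathbf u}\frac{(S_+-S_-)^2}{S_++S_-}
\le\frac{\theta^2}{2C^2}\sum_{\mathbf u}\big(\sqrt{S_+}-\sqrt{S_-}\big)^2
=\frac{\theta^2}{C^2}\big(1-(1-t^2)^{N/2}\big).
\]
The right side is at most $\theta^2Nt^2/C^2=\theta_0^2/(C^2l)\le1/(2l)$. Lemma~\ref{lem:test}(b) applies with $\varrho=\rho_X$ and $\Delta=\theta^2/2\asymp(lN)^{-c/(c+1)}$.

\subsubsection{Proof of Theorem~\ref{thm:lower}: the term $N^{-h}$}
Here $K=K^{(h)}$. By Bertrand's postulate there is a prime $q$ with $2N+2<q\le8N$. Let $Q_s$ be uniform on $G_{q,s}$, and let $\theta=\min(C/2,\sqrt{R/2})$. For $\omega\in\{0,\frac12\}$, use \eqref{eq:instance} with
\[
Q'=(1-\omega)Q_0+\omega Q_1,\qquad f_\omega=\frac{\theta\,\psi}{1+\omega q^{-h/2}} .
\]

\textbf{Both instances lie in $\Pc$.} By (K2), $T_{Q'}$ has rank one. For $\nu\in G_{q,0}$ we have $\psi=K^{(h)}(\cdot,\nu)$, so $\psi\in\HK$ and $\|\psi\|=1$. By (K1) and (K2), $T\psi=\tau\psi$ with $\tau=\frac12\int\psi^2\,\mathrm dQ'\ge\frac12$. Hence $\|T^{-(c-1)/2}f_\omega\|^2\le2\theta^2\le R$. Also $|f_\omega|\le2\theta\le C$.

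\textbf{The observations have the same law.} On the atoms of $Q$, both regression functions vanish. Now condition on $x$ being drawn from $Q'$, and let $s$ be the index with $x\in G_{q,s}$. Since $f_\omega$ is constant on $G_{q,s}$, the label and the bag are independent given $s$. By Lemma~\ref{lem:code}(b), the law of the bag does not depend on $s$. So the bag is independent of the label, and its law does not depend on $\omega$. The label takes the values $\pm C$ and has mean $\int f_\omega\,\mathrm dQ'=\theta$ for both values of $\omega$. The $\chi^2$ divergence is therefore zero.

\textbf{The targets differ.} Both marginals dominate $\varrho=\frac14Q_0$. On $G_{q,0}$,
\[
f_0-f_{1/2}=\theta\,\frac{q^{-h/2}}{2+q^{-h/2}}\ge\frac\theta3\,q^{-h/2}.
\]
Lemma~\ref{lem:test}(b) applies with $\Delta\ge\theta^2(8N)^{-h}/36$. This completes the proof of Theorem~\ref{thm:lower}.\qed

\subsubsection{Proof of Theorem~\ref{thm:merr}}
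Theorem~\ref{thm:lower} covers the first and third terms of $\rM$. Let $C_1$ be a large constant. If $l<C_1N^{2c/(c+1)}$, the second term is at most $C_1/l$, so it is covered by the first. We may therefore assume that $l\ge C_1N^{2c/(c+1)}$.

All true and empirical distributions below have at most two atoms. By (K1), the closed spans of $\{K(\cdot,\mu):\mu\in X_0\}$ are isometric for the two kernels, and $T$, $f_\rho$ and MERR are defined within this span. So it suffices to treat the set kernel. For it we identify $\HK$ with $\ell^2(\X)$, so that $f(\mu)=\ip f\mu$.

\textbf{The instance.} We use coordinates in the plane $E$ spanned by $\delta_{u_1}$ and $\delta_{u_2}$. Let $t=N^{-1/(c+1)}$, $\nu_0=(\frac23,\frac13)$ and $z=(1,-1)$. Take $N_0$ large enough that $t\le1/6$, and let $Q'$ be uniform on $\nu_0\pm tz$. Both $T$ and $\hat T$ leave $E$ invariant, and
\[
T|_E=\tfrac12(\nu_0\nu_0^\top+t^2zz^\top),\qquad\det T|_E=t^2/4 .
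\]
As $t\to0$, the larger eigenvalue of $T|_E$ tends to $5/18$. The smaller eigenvalue therefore satisfies $\tau\asymp t^2$, and
\begin{equation}\label{eq:tau}
1/N\asymp\tau^{\frac{c+1}2}\le\tau .
\end{equation}
The corresponding unit eigenvectors $e_1,e_2$ can be chosen to tend to $(2,1)/\sqrt5$ and $(1,-2)/\sqrt5$. For large $N_0$ we thus have $\ip z{e_1}\ge1/3$ and $\ip z{e_2}\ge1/3$. Put
\[
f=\theta\big(e_1+\tau^{\frac{c-1}2}e_2\big).
\]
For a small constant $\theta>0$, we have $\|f\|\le C$ and \eqref{eq:source} holds. So the instance \eqref{eq:instance} lies in $\Pc$.

\textbf{Two events that do not involve $\lambda$.} Let $\hat\nu$ be the projection onto $E$ of the empirical embedding of a bag. If $x$ is drawn from $Q$, then $\hat\nu=0$. If $x$ is drawn from $Q'$, then $\hat\nu=\mu_x+Zz$, where $\E[Z\mid x,y]=0$ and $\E[Z^2\mid x]\asymp1/N$. By \eqref{eq:tau},
\begin{equation}\label{eq:second}
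\E\ip{\hat\nu}{e_2}^2\lesssim\tau+\frac1N\lesssim\tau,\qquad\E\|T^{-1/2}\hat\nu\|^2\lesssim1+\frac1{N\tau}\lesssim1,
\end{equation}
where $T^{-1/2}$ is taken on $E$.

With $\xi$ as in the proof of Theorem~\ref{thm:finite}, we have $\ip\xi{e_2}=\ip{\hat\nu}{e_2}(y-\ip f{\hat\nu})$. Since $\ip zf\ge\theta/3$, there is a constant $\kappa>0$ such that
\[
\E\ip\xi{e_2}=-\tfrac12\E_{Q'}[Z^2]\,\ip z{e_2}\ip zf\le-\frac{2\kappa}N,\qquad\E\ip\xi{e_2}^2\lesssim\tau .
\]
By Chebyshev's inequality, the event $\ip{\bar\xi}{e_2}\le-\kappa/N$ fails with probability $\lesssim\tau N^2/l\asymp N^{2c/(c+1)}/l$. This is at most $1/4$ if $C_1$ is large.

By \eqref{eq:second} and the Cauchy--Schwarz inequality, $\E\|T^{-1/2}\hat Te_2\|\lesssim\sqrt\tau$. By Markov's inequality, $\|T^{-1/2}\hat Te_2\|\lesssim\sqrt\tau$ with probability at least $3/4$. The two events hold together with probability at least $1/2$.

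\textbf{Conclusion.} For every $\lambda>0$, MERR satisfies $(\hat T+\lambda)(\hat f^\lambda-f)=\bar\xi-\lambda f$. Take the inner product with $e_2$. On the two events,
\[
\frac\kappa N+\lambda\theta\tau^{\frac{c-1}2}\le\big|\ip{(\hat T+\lambda)e_2}{\hat f^\lambda-f}\big|
\le\|T^{-1/2}(\hat T+\lambda)e_2\|\sqrt{\Ex(\hat f^\lambda)}\lesssim\frac{\tau+\lambda}{\sqrt\tau}\sqrt{\Ex(\hat f^\lambda)} .
\]
By \eqref{eq:tau}, the left side is $\gtrsim\tau^{(c-1)/2}(\tau+\lambda)$. Hence $\Ex(\hat f^\lambda)\gtrsim\tau^c\asymp N^{-2c/(c+1)}$ for all $\lambda>0$ simultaneously.\qed

\subsection{Supplementary Lemmas}\label{sec:lemmas}
\begin{lemma}[Bernstein's inequality]\label{lem:bernstein}
Let $\xi_1,\ldots,\xi_l$ be i.i.d.\ elements of a separable Hilbert space with $\|\xi_1\|\le S$ almost surely and $\E\|\xi_1\|^2\le\sigma^2$. For each $\eta\in(0,1)$, with probability at least $1-\eta$,
\[
\Big\|\frac1l\sum_{i=1}^l\xi_i-\E\xi_1\Big\|\le2\Big(\frac{2S}l+\frac\sigma{\sqrt l}\Big)\log\frac2\eta .
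\]
\end{lemma}
This is Proposition~2 of \citet{caponnetto07}.

\begin{lemma}[Two-point method]\label{lem:test}
Let two meta distributions have regression functions $f_0,f_1$, and let $P_0,P_1$ be the corresponding laws of one labelled bag. Suppose that $\chi^2(P_1\|P_0)\le1/(2l)$.

(a) The two error probabilities of any test based on $l$ labelled bags sum to at least $1/2$.

(b) Let $\varrho$ be a measure with $\varrho\le\rho_X$ for both marginals, and let $\Delta=\|f_0-f_1\|_{L^2(\varrho)}^2$. Then every estimator has $\Ex(\hat f)\ge\Delta/4$ with probability at least $1/4$ under one of the two meta distributions.
\end{lemma}
\begin{proof}
The Kullback--Leibler divergence is additive over independent observations and is at most $\chi^2$. By Pinsker's inequality, the total variation distance between $P_0^{\otimes l}$ and $P_1^{\otimes l}$ is at most $\sqrt{l\chi^2/2}\le1/2$. This gives (a).

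For (b), apply (a) to the test that selects the $f_i$ nearest to $\hat f$ in $L^2(\varrho)$. Whenever this test errs, $\hat f$ is at distance at least $\sqrt\Delta/2$ from the true regression function in $L^2(\varrho)$, and hence in $L^2(\rho_X)$.
\end{proof}

\section{Discussion of the Assumptions}\label{sec:discussion}
\begin{itemize}
\item \textbf{Any feature map may be used.} Let $Y=\R$ and $K(\mu,\nu)=\ip{\Psi(\mu)}{\Psi(\nu)}$. The linear map $w\mapsto\ip w{\Psi(\cdot)}$ is a contraction into $\HK$ that sends $\Psi(\mu)$ to $K(\cdot,\mu)$. So if $\Psi$ is $h$-smooth, then so is $\mu\mapsto K_\mu$. For the set kernel, take $\Psi(\mu)=\mu$.

\item \textbf{The kernels \eqref{eq:radial} are $h$-smooth for every $h$.} The map
\[
\Psi_1(z)=e^{-\|z\|^2}\bigoplus_{n\ge0}\sqrt{2^n/n!}\;z^{\otimes n}
\]
is $C^\infty$ on $H$ and satisfies $\ip{\Psi_1(z)}{\Psi_1(z')}=e^{-\|z-z'\|^2}$. For fixed $z_0$, the assignment $\Psi_1(z)\mapsto\Psi_1(z+z_0)$ preserves inner products, so it extends to a linear isometry of the closed span. Hence $\|D^i\Psi_1(z)\|$ does not depend on $z$.

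The kernel \eqref{eq:radial} has the feature map $\mu\mapsto(s\mapsto\Psi_1(\sqrt s\mu))$, with values in a vector-valued $L^2(\Lambda)$ space. Apply Taylor's theorem for each $s$. The $i$-th coefficient has norm $\lesssim(\int s^i\,\mathrm d\Lambda)^{1/2}$. The remainder after order $m$ is $\lesssim(\int s^{m+1}\,\mathrm d\Lambda)^{1/2}\|\nu-\mu\|^{m+1}$. This gives \eqref{eq:smooth} for every integer $h$, and hence for every $h$.

The Gaussian kernel corresponds to a point mass $\Lambda$. The Cauchy kernel corresponds to a density proportional to $e^{-\theta^2s}$, and the inverse multiquadric kernel to one proportional to $s^{-1/2}e^{-\theta^2s}$.

\item \textbf{The role of Assumption 6.} If $k$ is not characteristic, the bias $\bar\Phi-\Phi$ may depend on properties of $x$ that $\mu_x$ does not record, and the label may be correlated with these properties. This produces the term $\zeta\sqrt{\varepsilon/\lambda}$ in Theorem~\ref{thm:finite}. The assumption is also part of the model of \citet{bachoc25}. Without it, Theorem~\ref{thm:rates} recovers the exponent of \citet{szabo16} for $h\le1$, and our bag sizes for the standard kernels are unchanged.
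\end{itemize}

\end{document}
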